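\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trc}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rx}{\C(\!\langle x\rangle\!)}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
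\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous and bounded noncommutative rational functions]{Continuous and bounded\\ noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Klep, Pascoe and Vol\v{c}i\v{c} proved that a noncommutative rational function $r$ is defined at all tuples of hermitian matrices exactly when the pencil in its minimal realization is free elliptic. We show that continuity is enough. If the realization has size $d$, then the pencil is free elliptic as soon as $r$ extends continuously to the hermitian tuples of one size $n\ge 3d$. For $n\ge4d^2$ the same holds locally: $r$ is defined at every hermitian tuple near which it has a continuous extension. Both orders of magnitude are optimal. We also prove that $r$ is strongly bounded if and only if it is bounded and uniformly continuous, and we characterize bounded and locally bounded functions by a relative version of free ellipticity.
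\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_1,\dots,x_g)$ be freely noncommuting variables, and let $\rx$ be the free skew field \cite{Coh} with the involution that fixes the $x_j$. Its elements, the noncommutative rational functions, occur in systems theory, free probability and free real algebraic geometry \cite{BGM,HMS,HKMV}. One typically evaluates them on $\Her_n^g$, the space of $g$-tuples of hermitian $n\times n$ matrices, and needs to know what happens near the points where a defining expression breaks down. The standard tool is a {\it realization}
\begin{equation}\label{e:real}
r=c^*L^{-1}b,\qquad L=A_0+\sum_{j=1}^gA_jx_j,
\end{equation}
where $A_j\in\Mat_d(\C)$ and $b,c\in\C^d$. It is {\it minimal} if its size $d$ is as small as possible.

Following Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV}, the function $r$ is {\it regular} if it is defined at all hermitian tuples. It is {\it strongly bounded} if it is bounded, uniformly in the matrix size, on the tuples in its domain that lie within a fixed positive distance from the hermitian ones. The pencil $L$ is {\it free elliptic} if there are subspaces
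\begin{equation}\label{e:chain}
\C^d=N_0\supsetneq N_1\supsetneq\dots\supsetneq N_\ell=0
\end{equation}
and constant matrices $D_1,\dots,D_\ell$ such that the compression of $\real(D_kL)$ to $N_{k-1}$ is a constant positive semidefinite matrix with kernel $N_k$. It is {\it strongly free elliptic} if one can take $\ell=1$. The first main theorem of \cite{KPV} says that $r$ is regular, respectively strongly bounded, precisely when its minimal pencil is free elliptic, respectively strongly free elliptic. The second says that a positive regular function is a sum of hermitian squares of regular functions. Later the rank criterion for pencils was extended to free spectrahedra \cite{HKMV}, and sums of squares were obtained for functions with singularities \cite{Vol21,JKV}.

The passage from $r$ to $L$ in \cite{KPV} rests on the fact that the singularities of a minimal pencil cannot cancel algebraically; see \cite{KVV,Vol17,PV}. On real points, however, a singularity can be harmless without cancelling. The commutative function $x^3/(x^2+y^2)$ is continuous on $\R^2$ but not regular, and such {\it regulous} functions have an extensive theory \cite{KN,FHMM}. The results on domains just quoted do not decide whether this happens for noncommutative functions. Likewise, bounded functions are introduced in \cite{KPV} but are not characterized there. In this paper we settle both questions.

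\subsection{Main results and reader's guide}

Let $r\ne0$, let \eqref{e:real} be minimal, and write $\dom_nr$ for the set of tuples in $\Her_n^g$ at which $r$ is defined. After some preparation in Section \ref{sec2}, we prove in Section \ref{sec3} that both halves of the regularity theorem of \cite{KPV} hold under purely topological hypotheses, imposed at a single matrix size.

\begin{thmA}\label{t:a}
Fix $n\ge3d$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $r$ extends continuously from $\dom_nr$ to $\Her_n^g$ if and only if $L$ is free elliptic, if and only if $r$ is regular.
\item $r$ is bounded and uniformly continuous on $\dom_nr$ if and only if $L$ is strongly free elliptic, if and only if $r$ is strongly bounded.
\end{enumerate}
\end{thmA}

See Theorem \ref{t:global}. Thus every free regulous function is regular. At larger sizes this is true near each individual point (Theorem \ref{t:local}).

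\begin{thmA}\label{t:b}
Let $n\ge4d^2$ and $X\in\Her_n^g$. Then $r$ extends continuously to a neighborhood of $X$ in $\Her_n^g$ if and only if $L(X)$ is invertible, if and only if $X\in\dom_nr$.
\end{thmA}

The gap between the two thresholds is not an artifact of the proofs. The first cannot be lowered to $\frac d2-1$, and the second cannot be lowered to $o(d^2)$, even in three variables (Examples \ref{ex:global} and \ref{ex:local}).

Continuity cannot be weakened to boundedness, as $x_1(x_1^2+x_2^2)^{-1}x_1$ shows. In Section \ref{sec4} we determine exactly what boundedness gives. Say that $(L,b)$ is {\it free elliptic modulo} a subspace $N$ if the chain \eqref{e:chain} ends at $N$ instead of $0$, and each $D_k$ satisfies $\real(D_kL)N=0$ and $D_kb\perp N$.

\begin{thmA}\label{t:c}
Fix $n\ge d^2$. Then $r$ is bounded on bounded subsets of $\dom_nr$ if and only if $(L,b)$ is free elliptic modulo some $N\perp c$. In that case there is a constant $C$ such that
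$$\|r(X)\|\le C(1+\|X\|)^{2^d-2}$$
on the hermitian domain of $r$ in all sizes. Furthermore, $r$ is bounded if and only if this relative ellipticity holds with a chain of length one.
\end{thmA}

This is Theorem \ref{t:bdd}. One chain condition therefore describes all four classes:
\begin{center}
\begin{tabular}{l|l|l}
& some $N\perp c$ & $N=0$\\ \hline
any length & locally bounded & continuous, or regular\\
length one & bounded & bounded and uniformly continuous
\end{tabular}
\end{center}
Boundedness, either globally or on one given cube, can also be certified by applying the Positivstellensatz of \cite{Vol21,JKV} to $C-r^*r$, and the length-one case is a bounded real lemma in the spirit of \cite{BGM}. The main point of Theorem \ref{t:c} is a finite criterion that covers all cubes at once.

Section \ref{sec5} contains an algorithm and the examples. We do not determine the best constants in Theorems \ref{t:a} and \ref{t:b}, and we do not claim that the size $d^2$ in Theorem \ref{t:c} is optimal.

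\section{Minimal realizations}\label{sec2}

This section collects the consequences of minimality that we need, together with a block formula for $r$. From here through Section \ref{sec4}, $r\ne0$ is fixed and \eqref{e:real} is minimal. The realization $r^*=b^*(L^*)^{-1}c$ is then minimal as well, so each statement has an {\it adjoint version}.

\subsection{Basic notation}

We use operator norms, $\|X\|=\max_j\|X_j\|$, and $\real T=\frac12(T+T^*)$. For a tuple $Z$ of possibly rectangular matrices let $Z^*=(Z_1^*,\dots,Z_g^*)$ and
$$A(Z)=\sum_{j=1}^gA_j\otimes Z_j,$$
so that $L(X)=A_0\otimes I+A(X)$. A constant matrix $T$, such as $b$ or $c^*$, acts on tensor products as $T\otimes I$. A property holds {\it generically} if it holds on a nonempty Zariski open subset of $\Mat_n(\C)^g$. Such a set meets $\Her_n^g$ in an open dense subset.

The domain of $r$ is the union of the domains of the rational expressions that represent it. Put
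$$\Omega_n=\{X\in\Her_n^g\colon \det L(X)\ne0\}.$$
For $X\in\Omega_n$ the matrix $(L^*L)(X)$ is positive definite, so Gaussian elimination yields expressions for the entries of $L^{-1}=(L^*L)^{-1}L^*$ that are defined at $X$; compare \cite[Proposition 3.3]{KPV}. Hence $\Omega_n\subseteq\dom_nr$, and $r(X)=c^*L(X)^{-1}b$ on $\Omega_n$.

We shall use the following known results.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{f:dm} A pencil of size $e$ that is invertible over $\rx$ is generically invertible at every size $n\ge e-1$ \cite[Theorem 1.8]{DM}; see also \cite[Proposition 2.4]{Vol21}. In particular, $\Omega_n$ is dense in $\Her_n^g$ for $n\ge d$.
\item\label{f:pen} A square pencil is free elliptic if and only if it is invertible at all hermitian tuples. It is strongly free elliptic if and only if, in addition, the inverses are uniformly bounded \cite[Theorem A and Proposition 2.4]{KPV}.
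\item\label{f:reg} A function is regular (strongly bounded) if and only if it has a realization with a (strongly) free elliptic pencil \cite[Theorem B]{KPV}.
\end{enumerate}

The {\it components} of $w=\sum_ie_i\otimes w_i\in\C^d\otimes\C^n$ are the vectors $w_1,\dots,w_d$. If they lie in a subspace $S$, and $X_S$ is the compression of $X$ to $S$, then $\|L(X_S)w\|\le\|L(X)w\|$. Since smaller tuples can be padded with zeros, it follows that both conditions in \ref{f:pen} need only be tested on $\Her_d^g$.

\subsection{Generic evaluations}

\begin{lem}\label{l:min}
\begin{enumerate}[label={\rm(\arabic*)}]
\item The entries of $L^{-1}b$ are linearly independent over $\C$, and so are the entries of $c^*L^{-1}$.
\item If $a\in\C^d$ satisfies $c^*a=0$ and $A_1a=\dots=A_ga=0$, then $a=0$.
\item If $a\ne0$ and $m\ge d$, then $c^*L(Y)^{-1}a$ is invertible for generic $Y$ of size $m$.
\end{enumerate}
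\end{lem}

\begin{proof}
(1) This is due to Cohn and Reutenauer \cite{CR}. Suppose $L^{-1}b=T\zeta$, where $T$ is a constant injective $d\times d'$ matrix with $d'<d$. Then $LT$ has rank $d'$ over $\rx$, so $d'$ of the equations $LT\zeta=b$ determine $\zeta$. They give a smaller realization of $r=c^*T\zeta$, which is impossible. The second claim is the adjoint version.

(2) We have $La=A_0a$, so $c^*L^{-1}A_0a=c^*a=0$. By (1), $A_0a=0$. Thus $La=0$ and $a=0$.

(3) By (1), $c^*L^{-1}a\ne0$. Hence the pencil $\left(\begin{smallmatrix}L&a\\c^*&0\end{smallmatrix}\right)$ of size $d+1$ is invertible over $\rx$, and \ref{f:dm} applies.
\end{proof}

\begin{lem}\label{l:gen}
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $m\ge4d^2-d$, then a generic $Y$ of size $m$ satisfies
$$\rk\big(c^*L(Y)^{-1}a\big)\ge3d^2\qquad\text{for all } a\in\C^d\setminus\{0\}.$$
\item If $m\ge d^2$, then there are $Y\in\Omega_m$ and $u\in\C^m$ such that the components of $L(Y)^{-1}(b\otimes u)$ are linearly independent.
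\end{enumerate}
\end{lem}

\begin{proof}
(1) The condition is Zariski open in $Y$, because $a$ ranges over the complete variety $\mathbb P^{d-1}$. So one example suffices. Let $Y$ be a direct sum of $4d-1$ generic tuples $Y^{(i)}$, each of size at least $d$. Fix any $d$ of the indices $i$. For a given $a$, the requirement that $c^*L(Y^{(i)})^{-1}a$ be singular for all these $i$ has codimension at least $d$, by Lemma \ref{l:min}(3). Since $\dim\mathbb P^{d-1}<d$, generically no $a$ meets this requirement. Hence for every $a\ne0$ at least $3d$ diagonal blocks of $c^*L(Y)^{-1}a$ are invertible.

(2) Build $(Y,u)$ as a direct sum of $d$ pairs, each of size at least $d$. By the adjoint version of Lemma \ref{l:min}(3), each new summand can be chosen so that it shrinks the space of $a$ with $a^*L(Y)^{-1}(b\otimes u)=0$, unless this space is already zero.
\end{proof}

\subsection{A block formula}

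For $P\in\Her_d^g$, $Y\in\Omega_m$ and a tuple $Z$ of $m\times d$ matrices write
$$[P,Z,Y]=\begin{pmatrix}P&Z^*\\Z&Y\end{pmatrix}\in\Her_{d+m}^g$$
and
$$\cO_Y(Z)=c^*L(Y)^{-1}A(Z),\qquad \cC_Y(Z)=A(Z^*)L(Y)^{-1}b.$$
This tuple lies in $\Omega_{d+m}$ exactly when the Schur complement
$$\Sigma=L(P)-A(Z^*)L(Y)^{-1}A(Z)$$
is invertible. In that case block inversion gives
\begin{equation}\label{e:block}
r([P,Z,Y])-0\oplus r(Y)=
\begin{pmatrix}c^*\\-\cO_Y(Z)\end{pmatrix}\Sigma^{-1}\begin{pmatrix}b&-\cC_Y(Z)\end{pmatrix}.
\end{equation}
Note that $\cC_Y(Z)^*$ is the matrix $\cO_Y(Z)$ formed for the adjoint realization.

\begin{lem}\label{l:probe}
Let $0\ne w\in\C^d\otimes\C^d$ and $c^*w=0$. Then there is $a\ne0$ such that, for every $Y\in\Omega_m$, the range of the linear map $\Delta\mapsto\cO_Y(\Delta)w$ contains the range of $c^*L(Y)^{-1}a$.
\end{lem}

\begin{proof}
Choose $e\in\C^d$ with $w'=(I\otimes e^*)w\ne0$. Since $c^*w'=0$, Lemma \ref{l:min}(2) gives $j\ge1$ with $a=A_jw'\ne0$. For $h\in\C^m$ let $\Delta_j=he^*$, and let the other entries of $\Delta$ be zero. Then $A(\Delta)w=a\otimes h$.
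\end{proof}

\section{Continuous rational functions}\label{sec3}

We now prove Theorems \ref{t:a} and \ref{t:b}. The algebraic arguments in \cite{KVV,KPV} recover $L^{-1}$ from values of $r$ at block triangular tuples, which are not hermitian. We instead couple a nearly singular tuple $P$ to a well-behaved tuple $Y$ through a hermitian perturbation of size $t$. By \eqref{e:block} the $Y$-block of $r$ then moves by about $t^2\|\Sigma^{-1}\|$. This can be kept away from zero while $t\to0$.

\subsection{Global continuity}

\begin{prop}\label{p:global}
Let $n\ge3d$ and $\cP\subseteq\Omega_d$. Assume that, for every $Y\in\Omega_{n-d}$, the function $r$ is bounded and uniformly continuous on the set of points of $\Omega_n$ within distance $1$ from $\{P\oplus Y\colon P\in\cP\}$. Then $L^{-1}$ is bounded on $\cP$.
\end{prop}

\begin{proof}
Otherwise there are $P_\nu\in\cP$ such that
$$\kappa_\nu=\|L(P_\nu)^{-1}\|\to\infty,\qquad \kappa_\nu^{-1}L(P_\nu)^{-1}\to R,\qquad \|R\|=1.$$
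Fix $Y\in\Omega_{n-d}$ and a tuple $\Delta$ of $(n-d)\times d$ matrices. Let $T=A(\Delta^*)L(Y)^{-1}A(\Delta)$, and take $\theta>0$ with $\theta\|T\|<1$. Put
$$t_\nu=(\theta/\kappa_\nu)^{1/2},\qquad X_\nu=[P_\nu,t_\nu\Delta,Y].$$
The Schur complement $\Sigma_\nu=L(P_\nu)-t_\nu^2T$ is invertible, and
$$t_\nu^2\Sigma_\nu^{-1}\to\theta(I-\theta RT)^{-1}R.$$

The distance from $X_\nu$ to $P_\nu\oplus Y$ tends to zero. By assumption, $r(X_\nu)$ is therefore bounded and its lower right block tends to $r(Y)$. Multiply \eqref{e:block} on both sides by $\diag(t_\nu I,-I)$. The left-hand side then tends to zero, so
$$\begin{pmatrix}c^*\\\cO_Y(\Delta)\end{pmatrix}(I-\theta RT)^{-1}R\begin{pmatrix}b&\cC_Y(\Delta)\end{pmatrix}=0.$$
Let $\theta\to0$. Next write $n-d=m'+m''$ with $m',m''\ge d$, and take $Y=Y'\oplus Y''$ and $\Delta=\binom{\Delta'}{\Delta''}$. Passing to a submatrix we obtain
\begin{equation}\label{e:kill}
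\begin{pmatrix}c^*\\\cO_{Y'}(\Delta')\end{pmatrix}R\begin{pmatrix}b&\cC_{Y''}(\Delta'')\end{pmatrix}=0
\end{equation}
for all $Y'\in\Omega_{m'}$, $Y''\in\Omega_{m''}$ and all $\Delta',\Delta''$.

By Lemmas \ref{l:probe} and \ref{l:min}(3), the left factors in \eqref{e:kill} have no nonzero common kernel vector. By the adjoint versions, the ranges of the right factors span $\C^d\otimes\C^d$. The two factors vary independently, so $R=0$. This contradicts $\|R\|=1$.
\end{proof}

\begin{thm}\label{t:global}
Let $n\ge3d$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The following are equivalent: $r$ extends continuously to $\Her_n^g$; $L$ is free elliptic; $r$ is regular.
\item The following are equivalent: $r$ is bounded and uniformly continuous on $\dom_nr$; $L$ is strongly free elliptic; $r$ is strongly bounded.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $r$ extends continuously, then Proposition \ref{p:global} applies to every bounded $\cP\subseteq\Omega_d$. As $\Omega_d$ is dense, we get $\Omega_d=\Her_d^g$, so $L$ is free elliptic by \ref{f:pen}. This implies that $r$ is regular by \ref{f:reg}. Finally, regular functions are continuous.

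(2) If $r$ is bounded and uniformly continuous, apply Proposition \ref{p:global} to $\cP=\Omega_d$. By density, $L$ is invertible on $\Her_d^g$ with uniformly bounded inverse, so it is strongly free elliptic by \ref{f:pen}. This implies that $r$ is strongly bounded by \ref{f:reg}. Finally, a strongly bounded function has a realization whose pencil has a uniformly bounded inverse on hermitian tuples. By the resolvent identity it is bounded and Lipschitz there.
\end{proof}

Combining this with \cite[Theorem C]{KPV} gives the following.

\begin{cor}
If $r$ is positive semidefinite on its hermitian domain and extends continuously to $\Her_n^g$ for some $n\ge3d$, then $r$ is a sum of hermitian squares of regular functions.
\end{cor}

\begin{rem}
Theorem \ref{t:global} also holds for real functions on real symmetric matrices of any even size $2n\ge6d$. Indeed, the usual embedding of $\Her_n$ into the symmetric matrices of size $2n$ sends $X$ to a tuple unitarily equivalent to $X\oplus\overline X$. Minimality is used only through Lemma \ref{l:min}(1), which survives complexification, and \ref{f:pen} and \ref{f:reg} are valid over $\R$.
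\end{rem}

\subsection{Local continuity}

A given singular tuple need not be close to a direct sum, so the blocks in \eqref{e:block} are now coupled from the start. The extra room in the next statement is used to project this coupling away.

\begin{prop}\label{p:local}
Let $n\ge4d^2$. Then every $X\in\Her_n^g\setminus\Omega_n$ can be approximated by points of $\Her_n^g$ at which $r|_{\Omega_n}$ has no finite limit.
\end{prop}

\begin{proof}
Let $L(X)v=0$ with $v\ne0$, and put $m=n-d$. After a unitary change of basis, the components of $v$ lie in $\C^d\oplus0$. Write $X=[P,Z,Y]$ and view $v$ in $\C^d\otimes\C^d$. Then
\begin{equation}\label{e:ker}
L(P)v=0,\qquad A(Z)v=0.
\end{equation}

{\it Step 1: moving $X$.} The equations \eqref{e:ker} do not involve $Y$. After an arbitrarily small change of $Y$ we may therefore assume that $Y\in\Omega_m$, and that $Y$ satisfies Lemma \ref{l:gen}(1) and its adjoint version. Fix $P_*\in\Omega_d$. The polynomial $\lambda\mapsto\det L([P_*,\lambda Z,Y])$ on $\R$ is nonzero at $0$. After multiplying $Z$ by a real number arbitrarily close to $1$, which preserves \eqref{e:ker}, we may also assume that $[P_*,Z,Y]\in\Omega_n$. We claim that $r$ has no limit at the resulting point $X$. From now on we omit the subscript $Y$.

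{\it Step 2: choosing a direction.} Let $Q$ be the orthogonal projection onto $(\ran\cO(Z))^\perp$, and let $Q'$ be the orthogonal projection onto $\ker\cC(Z)$. Both have corank at most $d^2$. The complex vector space
$$\cD=\{\Delta\in\Mat_{m\times d}(\C)^g\colon A(Z^*)L(Y)^{-1}A(\Delta)v=0\}$$
has codimension at most $d^2$.

Let $0\ne w\in\C^d\otimes\C^d$ satisfy $c^*w=0$. By Lemma \ref{l:probe} and the choice of $Y$, the map $\Delta\mapsto\cO(\Delta)w$ has rank at least $3d^2$. Hence $\Delta\mapsto Q\cO(\Delta)w$ has rank at least $d^2$ on $\cD$. These vectors $w$ form a projective space of dimension less than $d^2$. So the set of $\Delta\in\cD$ that satisfy $Q\cO(\Delta)w=0$ for some such $w$ is a proper algebraic subset of $\cD$. The same applies to the adjoint realization. We can thus fix $\Delta\in\cD$ such that
\begin{equation}\label{e:inj}
\begin{pmatrix}c^*\\Q\cO(\Delta)\end{pmatrix}\text{ is injective},\qquad
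\begin{pmatrix}b&\cC(\Delta)Q'\end{pmatrix}\text{ is surjective}.
\end{equation}

{\it Step 3: two ways of approaching $X$.} For small real $t$, including $t=0$, we have $[P_*,Z+t\Delta,Y]\in\Omega_n$. Hence $[P',Z+t\Delta,Y]\in\Omega_n$ for a dense set of $P'\in\Her_d^g$.

Suppose that $r$ has a limit $F$ at $X$, and let $F_{22}$ be its lower right block. Since $Q\cO(Z)=0$, formula \eqref{e:block} shows that the lower right block of $r([P',Z,Y])$ agrees with $r(Y)$ after multiplication by $Q$ on the left. Letting $P'\to P$ gives
\begin{equation}\label{e:first}
Q(F_{22}-r(Y))=0.
\end{equation}

For small $t>0$ choose $P_t$ with $\|P_t-P\|\le t^2$ and $X_t=[P_t,Z+t\Delta,Y]\in\Omega_n$. Let $\Sigma_t$ be the corresponding Schur complement. Multiply \eqref{e:block} by $\diag(tI,-Q)$ on the left and by $\diag(tI,-Q')$ on the right. The left-hand side then tends to zero, by \eqref{e:first} and $r(X_t)\to F$. The right-hand side becomes
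$$\begin{pmatrix}c^*\\Q\cO(\Delta)\end{pmatrix}t^2\Sigma_t^{-1}\begin{pmatrix}b&\cC(\Delta)Q'\end{pmatrix}.$$
So $t^2\Sigma_t^{-1}\to0$ by \eqref{e:inj}. On the other hand, \eqref{e:ker} and $\Delta\in\cD$ give
$$\Sigma_tv=A(P_t-P)v-t^2A(\Delta^*)L(Y)^{-1}A(\Delta)v=O(t^2).$$
Therefore $v=\Sigma_t^{-1}\Sigma_tv\to0$, which is absurd.
\end{proof}

\begin{thm}\label{t:local}
For $n\ge4d^2$ and $X\in\Her_n^g$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $r$ extends continuously to a neighborhood of $X$ in $\Her_n^g$;
\item $L(X)$ is invertible;
\item $X\in\dom_nr$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{p:local} gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) was noted in Section \ref{sec2}, and (iii)$\Rightarrow$(i) is clear.
\end{proof}

\begin{rem}\label{r:dom}
An expression defined at $X$ is defined at $X\oplus\dots\oplus X$. So Theorem \ref{t:local} gives $\dom_nr=\Omega_n$ for every $n$, which is the hermitian case of the known description of domains \cite{KVV,Vol17,PV}.
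\end{rem}

\section{Bounded rational functions}\label{sec4}

In this section we prove Theorem \ref{t:c}. Boundedness on a fixed cube is first converted into a semidefinite program. The chain is then extracted from the dual solutions as the cube grows.

\subsection{Relative ellipticity}

\begin{defn}\label{d:rel}
Let $N\subseteq\C^d$ be a subspace. A matrix $D\in\Mat_d(\C)$ is {\bf admissible} for $N$ if $Db\perp N$ and all coefficients of $\real(DL)$ vanish on $N$. The pair $(L,b)$ is {\bf free elliptic modulo $N$}, with a chain of length $\ell$, if there are subspaces
$$\C^d=N_0\supsetneq N_1\supsetneq\dots\supsetneq N_\ell=N$$
and admissible $D_1,\dots,D_\ell$ such that the compression of $\real(D_kL)$ to $N_{k-1}$ is a constant positive semidefinite matrix with kernel $N_k$.
\end{defn}

For $N=0$ every matrix is admissible, and we recover free ellipticity. The chain is a facial reduction in the sense of \cite{BW}, and the next estimate follows the pattern of Sturm's error bounds \cite{Stu}.

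\begin{prop}\label{p:est}
Let $(L,b)$ be free elliptic modulo $N$ with a chain of length $\ell\ge1$, and let $\Pi$ be the orthogonal projection onto $N^\perp$. Then there is $C$ such that
$$\|\Pi w\|\le C(1+\|X\|)^{2^\ell-2}\|u\|$$
whenever $X$ is a hermitian tuple, of any size, and $L(X)w=b\otimes u$.
\end{prop}

\begin{proof}
We may assume that $\|\Pi w\|=1$ and $\ve=\|u\|\le1$. Let $\Pi_k$ be the projection onto $N_k^\perp$, and put $p_k=\|\Pi_kw\|$ and $R=1+\|X\|$. Thus $p_0=0$ and $p_\ell=1$. The letter $C$ denotes constants independent of $X,w,u$.

Let $H=\real(D_kL)$ and $w'=w-\Pi_{k-1}w$. Admissibility gives $H=\Pi H\Pi$ and
$$\langle H(X)w,w\rangle=\real\langle D_kb\otimes u,\Pi w\rangle\le C\ve.$$
Replacing $w$ by $w'$ changes the left-hand side by at most $CRp_{k-1}$. Moreover,
$$\langle H(X)w',w'\rangle\ge C^{-1}(p_k^2-p_{k-1}^2),$$
because the compression of $H$ to $N_{k-1}$ is constant and positive semidefinite with kernel $N_k$. Hence $p_k^2\le C(\ve+Rp_{k-1})$. By induction,
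$$p_k\le CR^{1-2^{1-k}}\ve^{2^{-k}}\qquad(1\le k\le\ell).$$
For $k=\ell$ this says $1\le CR^{2^\ell-2}\ve$.
\end{proof}

\subsection{Certificates on a cube}

The following lemma lets us ignore the domain of $r$.

\begin{lem}\label{l:approx}
Let $n\ge d^2$, $X\in\Her_n^g$ and $L(X)w=b\otimes u$, where $w$ has linearly independent components. Then $(X,w,u)$ is a limit of triples that satisfy the same equation and have their first entry in $\Omega_n$.
\end{lem}

\begin{proof}
By Lemma \ref{l:gen}(2) there is a solution of $L(Y)w'=b\otimes u'$ such that $Y\in\Omega_n$ and $w'$ has linearly independent components. Choose an invertible $T$ with $(I\otimes T)w=w'$. The matrix $K=(I\otimes T^*)L(Y)(I\otimes T)$ is invertible, and $Kw=b\otimes T^*u'$. For $t>0$ let
$$E_t=(I+tT^*T)^{-1/2},\qquad X^t_j=E_t(X_j+tT^*Y_jT)E_t.$$
Then $L(X^t)=(I\otimes E_t)(L(X)+tK)(I\otimes E_t)$ is invertible for all but finitely many $t$, and
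$$L(X^t)(I\otimes E_t^{-1})w=b\otimes E_t(u+tT^*u').$$
Now let $t\to0$.
\end{proof}

\begin{prop}\label{p:cert}
Let $n\ge d^2$, and let $\rho$ be sufficiently large, depending only on the realization. Let $\Pi\in\Mat_d(\C)$ be an orthogonal projection such that $\Pi L^{-1}b$ is bounded on $\{X\in\Omega_n\colon\|X\|<\rho\}$. Then there are $D\in\Mat_d(\C)$ and $B_0,B_j^\pm\succeq0$ with
\begin{equation}\label{e:cert}
\real(DL)=\Pi+B_0+\sum_{j,\pm}B_j^\pm(\rho\pm x_j),\qquad Db\in\ran B_0.
\end{equation}
If $\Pi L^{-1}b$ is bounded on all of $\Omega_n$, then one can take all $B_j^\pm=0$.
\end{prop}

\begin{proof}
Let $\cV$ be the real vector space of all $(P_0,\dots,P_g,y,\mu)\in\Her_d^{g+1}\times\C^d\times\R$ that satisfy $\sum_{j=0}^gA_jP_j=by^*$. Consider on $\cV$ the inequalities
\begin{equation}\label{e:lmi}
\begin{pmatrix}P_0&y\\y^*&\mu\end{pmatrix}\succ0,\qquad \rho P_0\pm P_j\succ0\quad(1\le j\le g).
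\end{equation}
Identify a vector $w$ with the matrix $W$ whose rows are its components. Then $L(X)w=b\otimes u$ reads $A_0W+\sum_{j\ge1}A_jWX_j^T=bu^T$.

The system \eqref{e:lmi} is feasible. Indeed, take $Y,u$ from Lemma \ref{l:gen}(2) with $m=d^2$, and let $w=L(Y)^{-1}(b\otimes u)$. Put $P_0=WW^*$, $P_j=WY_j^TW^*$ and $y^*=u^TW^*$. Then \eqref{e:lmi} holds for $\rho>\|Y\|$ and large $\mu$.

Conversely, given a solution of \eqref{e:lmi} in $\cV$, set
$$W=P_0^{1/2},\qquad X_j^T=P_0^{-1/2}P_jP_0^{-1/2},\qquad u^T=y^*P_0^{-1/2}.$$
Then $L(X)w=b\otimes u$ and $\|X\|<\rho$, while $\|u\|^2\le\mu$ and $\|\Pi w\|^2=\trc(\Pi P_0)$. Pad $X,w,u$ with zeros to size $n$. Lemma \ref{l:approx} and the hypothesis give $\trc(\Pi P_0)\le C\mu$, with $C$ independent of the solution.

We use the semidefinite Farkas lemma in the following form. If a homogeneous system of strict linear matrix inequalities is feasible, then every linear functional that is nonnegative on its solutions is the trace pairing of the system with positive semidefinite matrices. Hence there are $\left(\begin{smallmatrix}B_0&\beta\\\beta^*&\beta_0\end{smallmatrix}\right)\succeq0$ and $B_j^\pm\succeq0$, and a multiplier $D$ for the equation defining $\cV$, such that
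\begin{align*}
C\mu-\trc(\Pi P_0)={}&\trc(B_0P_0)+2\real(y^*\beta)+\beta_0\mu+\sum_{j,\pm}\trc\big(B_j^\pm(\rho P_0\pm P_j)\big)\\
&-\real\trc\Big(D\Big(\sum_{j=0}^gA_jP_j-by^*\Big)\Big)
\end{align*}
for all $(P_0,\dots,P_g,y,\mu)$. The coefficients of the $P_j$ give the identity in \eqref{e:cert}. The coefficient of $y$ gives $Db=-2\beta\in\ran B_0$. For the last assertion, run the same argument without the inequalities $\rho P_0\pm P_j\succ0$.
\end{proof}

\subsection{Locally bounded functions}

\begin{thm}\label{t:bdd}
For $n\ge d^2$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $r$ is bounded on bounded subsets of $\dom_nr$;
\item $(L,b)$ is free elliptic modulo some $N\perp c$;
\item there is $C$ such that $\|r(X)\|\le C(1+\|X\|)^{2^d-2}$ for all $m$ and all $X\in\dom_mr$.
\end{enumerate}
Moreover, $r$ is bounded on $\dom_nr$ if and only if {\rm(ii)} holds with a chain of length one, if and only if $r$ is bounded on $\bigcup_m\dom_mr$.
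\end{thm}

\begin{proof}
Since $\ell\le d$, the implication (ii)$\Rightarrow$(iii) follows from Proposition \ref{p:est} and Remark \ref{r:dom}. Clearly (iii) implies (i).

(i)$\Rightarrow$(ii) Let $U_\rho$ be the space of $a\in\C^d$ for which $a^*L^{-1}b$ is bounded on $\{X\in\Omega_n\colon\|X\|<\rho\}$. These spaces decrease with $\rho$, so they equal a fixed space $U$ for large $\rho$. By (i), $c\in U$. Let $N=U^\perp$, and let $\Pi$ be the projection onto $U$.

For large $\rho$ let $D_\rho$ be as in Proposition \ref{p:cert}, and put $G=\real(D_\rho A_0)$. We claim that $\ker G=N$ and that $D_\rho$ is admissible for $N$. By \eqref{e:cert} we have $U\subseteq\ran G$ and $D_\rho b\in\ran G$. Also, $\real(D_\rho L)(X)\succeq\frac12G\otimes I$ for $\|X\|<\rho/2$. For such $X$, every solution of $L(X)w=b\otimes u$ satisfies
$$\tfrac12\|G^{1/2}w\|^2\le\real\langle D_\rho b\otimes u,w\rangle\le C_\rho\|u\|\,\|G^{1/2}w\|.$$
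Hence $\ran G\subseteq U_{\rho/2}=U$, and $\ker G=N$. Each $B_j^\pm$ is dominated by a multiple of $G$, so it vanishes on $N$. This proves the claim.

Suppose that $N_{k-1}\supsetneq N$ has been constructed. The compressions to $N_{k-1}$ of the pencils $\real(DL)$, with $D$ admissible, form a finite-dimensional real vector space. The element given by $D_\rho$ is nonzero because $\ker G=N$. By \eqref{e:cert} it is positive semidefinite at all scalar points of $[-\rho,\rho]^g$. Normalize these elements and take a limit point as $\rho\to\infty$. We obtain an admissible $D_k$ whose compressed pencil is nonzero and positive semidefinite on $\R^g$, hence constant. Its kernel $N_k$ satisfies $N\subseteq N_k\subsetneq N_{k-1}$. After at most $d$ steps the chain reaches $N$.

Finally, let $r$ be bounded on $\dom_nr$. The last part of Proposition \ref{p:cert}, applied to the projection onto $\C c$, gives a chain of length one that ends at $N=\ker(\Pi+B_0)\perp c$. Such a chain makes $r$ bounded in all sizes, by Proposition \ref{p:est} with $\ell=1$.
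\end{proof}

\section{Examples and algorithms}\label{sec5}

We first explain how to find the subspace $N$. We then show that the sizes in Theorems \ref{t:a} and \ref{t:b} have the right order, and that the exponent in Theorem \ref{t:c} must be exponential.

\subsection{Testing local boundedness}

Start with $N=0$, and build a chain as in Definition \ref{d:rel} with matrices admissible for $N$ until it cannot be prolonged. Each step is a semidefinite feasibility problem, once the trace of the compression is normalized to $1$. Let $N'\supseteq N$ be the last space of the chain. If $N'\ne N$, replace $N$ by $N'$ and start again. This stops after at most $(d+1)^2$ semidefinite programs.

The function $r$ is locally bounded if and only if the final $N$ is orthogonal to $c$. To see this, let $U$ and $D_\rho$ be as in the proof of Theorem \ref{t:bdd}; their construction does not use $c\in U$. If $N\subseteq U^\perp$, then the $D_\rho$ are admissible for $N$. So the limiting argument in that proof prolongs every chain whose last space is not contained in $U^\perp$. Thus $N\subseteq U^\perp$ throughout. At the end, Proposition \ref{p:est} gives $N^\perp\subseteq U$, so $N=U^\perp$.

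\subsection{Examples}

We write $x,y,z$ for $x_1,x_2,x_3$. Recall that a rational expression has a realization whose size is at most a constant multiple of its length \cite[Section 4]{HMS}.

\begin{exa}
Let
$$L=\begin{pmatrix}1&0&-x\\0&1&-y\\x&y&0\end{pmatrix},\qquad b=c=e_1,$$
so that $r=1-x(x^2+y^2)^{-1}x$. Here $\real L=\diag(1,1,0)$, and $D=I$ gives a chain of length one ending at $\C e_3$. Thus $r$ is bounded.

The function $s=x^2(x^2+y^2)^{-1}x$ satisfies $\|s(X)\|\le\|X\|$, so it has a limit at the origin in every size. It is not defined there, since its scalar version is not differentiable at the origin. Hence the neighborhood in Theorem \ref{t:b} cannot be replaced by a single point. Although $s$ is continuous on $\R^2$, Theorem \ref{t:a} shows that it has no continuous extension in large sizes.

Lastly, $(1+xy^2x)^{-1}$ is bounded and regular, but it is not uniformly continuous on $\R^2$. So it is not strongly bounded.
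\end{exa}

\begin{exa}\label{ex:global}
Let $B_1,B_2\in\Her_k$ generate $\Mat_k(\C)$, and put
$$h=i(xI-B_1)+(yI-B_2)^2,\qquad r=e_1^*h^{-1}e_1.$$
Since $h$ is a Schur complement of a pencil of size $2k$, we have $d\le2k$. If $h(X)w=0$ for a hermitian pair $X$ and $w\ne0$, then taking real parts gives $WX_2^T=B_2W$, and hence $WX_1^T=B_1W$. So $\ran W=\C^k$, and $X$ has size at least $k$. Thus $r$ is defined on all of $\Her_{k-1}^2$.

At $X=(B_1^T,B_2^T)$ the vector $\sum_ie_i\otimes e_i$ spans the kernels of both $h(X)$ and $h(X)^*$. Therefore
$$r(B_1^T+tI,B_2^T)=(ikt)^{-1}e_1e_1^*+O(1)\qquad(t\to0),$$
and $r$ is not regular. So $3d$ in Theorem \ref{t:a} cannot be replaced by $\frac d2-1$.
\end{exa}

\begin{exa}\label{ex:local}
Let $k\ge2$ and $n=k^2$, and put
$$q=\sum_{i=0}^{k-1}z^ix^2z^i,\qquad f=\Big(\sum_{i=1}^ky^ix^{-2}y^i\Big)^{-1},\qquad r=fq^{-1}f.$$
Horner's rule gives an expression for $r$ of length $O(k)$, so $d=O(k)$. We exhibit a point of $\Her_n^3\setminus\dom_nr$ near which $r$ extends continuously. It follows that $4d^2$ in Theorem \ref{t:b} cannot be replaced by $o(d^2)$.

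{\it The point.} Let $S\subset\C^n$ be spanned by $e_1,\dots,e_k$, and let $X$ be the projection onto $S^\perp$. Let $Z$ be hermitian and tridiagonal, with nonzero entries next to the diagonal. Then $e_1,Ze_1,\dots,Z^{k-1}e_1$ is a basis of $S$, and $\ker q(X,Z)=\C e_1$. Choose $Y\in\Her_n$ with
$$YS\oplus Y^2S\oplus\dots\oplus Y^kS=\C^n.$$
This is a generic condition, since it holds for a cyclic block shift.

Let $\eta$ be the column with entries $y,\dots,y^k$. Then $f$ is the upper left entry of the inverse of
$$M=\begin{pmatrix}0&\eta^*\\\eta&-x^2I_k\end{pmatrix}.$$
If $(u,w)\in\ker M(X,Y)$, then $\|(I\otimes X)w\|^2=w^*\eta(Y)u=0$. So $w\in S^k$ and $\eta(Y)^*w=0$, which forces $w=0$. Then $u=0$, because $Y$ is invertible. Hence $f$ is continuous near $(X,Y,Z)$.

{\it Continuity.} At a nearby point $(X',Y',Z')$ let $\sigma^2$ be the least eigenvalue of $q$. It has a unit eigenvector $v$ close to $e_1$. The matrix $V=(v\ \ Z'v\ \cdots\ Z'^{k-1}v)$ satisfies $\|X'V\|\le\sigma$. If $X'$ is invertible, this means $X'^{-2}\succeq\sigma^{-2}VV^*$. So
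$$f^{-1}\succeq\sigma^{-2}\sum_{i=1}^kY'^iVV^*Y'^i\succeq C^{-1}\sigma^{-2}I,$$
with $C$ independent of the point. By continuity, $\|f\|\le C\sigma^2$ at all nearby points. Hence $\|fq^{-1}f\|\le C^2\sigma^2$ wherever $\sigma>0$. Setting $r=0$ where $\sigma=0$ gives a continuous extension to a neighborhood of $(X,Y,Z)$.

{\it The point is singular.} Suppose that $(X,Y,Z)\in\dom_nr$. Since $(1,1,1)\in\dom_1r$, Remark \ref{r:dom} shows that $r$ is bounded near $(X\oplus1,Y\oplus1,Z\oplus1)$. Choose $Y'\in\Her_{n+1}$ close to $Y\oplus1$ such that
$$\C e_1\oplus Y'S\oplus\dots\oplus Y'^kS=\C^{n+1}.$$
This is again a generic condition: modify the block shift so that it sends the last block to a complement of $\C e_1$ in $S\oplus\C e_{n+1}$. The matrix $M(X\oplus1,Y')$ is invertible, and the kernel of $f(X\oplus1,Y')$ is $\sum_{i=1}^kY'^iS$. Hence $f(X\oplus1,Y')e_1\ne0$. At $((X\oplus1)+tI,Y',Z\oplus1)$ we get
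$$\|r\|\ge\frac{\|fe_1\|^2}{\langle qe_1,e_1\rangle}\to\infty\qquad(t\to0),$$
which is a contradiction.
\end{exa}

\begin{exa}
In the variables $x_0,\dots,x_k$ let
$$q=(1-x_1x_0)(1-x_0x_1)+\sum_{j=1}^{k-1}(x_{j+1}-x_j^2)^2+x_k^2.$$
If $q(X)v=0$ for a hermitian tuple $X$, then $X_kv=0$. Successively $X_{k-1}v=\dots=X_1v=0$, and finally $v=0$. So $r=q^{-1}$ is regular, and $d=O(k)$. At the scalar point with $x_0=t$ and $x_j=t^{-2^{j-1}}$ for $j\ge1$, its value is $t^{2^k}$. Hence, if the number of variables is not restricted, the growth exponent in Theorem \ref{t:c} must be exponential in $d$.
\end{exa}

\end{document}
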